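\documentclass[11pt,draftclsnofoot,conference,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\f}{\mathbb{F}}

\begin{document}

\title{Finding the Smallest Ingleton-Violating Group\\ by Counting Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Four subgroups of a finite group give rise to an entropy vector, which
may fail to satisfy the Ingleton inequality when the group is
nonabelian. Mao and Hassibi showed that the smallest group in which
this happens is $S_5$, and that it happens in $PGL(2,p)$ for every
prime $p\geq5$. Their first assertion rests on a computer search
through more than a thousand groups. In this paper we prove both
assertions by hand. The main observation is that the Ingleton
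inequality for subgroups $G_1,\dots,G_4$ becomes true in every finite
group once $G_1$, $G_2$ and $G_1\cap G_2$ are replaced by their
intersections with the set $G_3G_4$. This reduces the search to a table
with five rows, and we need nothing beyond a first course in group
theory. The family $PGL(2,q)$, for all prime powers $q\geq5$, is
handled in a few lines using the known description of its subgroups as
stabilizers.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be discrete random variables on a common
probability space. Their entropy vector lists the joint entropies
$h_\alpha=H(X_i:i\in\alpha)$ of all nonempty
$\alpha\subseteq\{1,\dots,n\}$. The set of such vectors governs the
capacity of wired networks, and for $n\geq4$ it is strictly larger than
what linear constructions produce. Indeed, there are networks on which
linear codes fall short of capacity \cite{DFZ}. Finite groups are a
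natural source of the missing vectors.

\subsection{Groups and Entropy}

Given subgroups $G_1,\dots,G_n$ of a finite group $G$, write
$G_\alpha=\bigcap_{i\in\alpha}G_i$. If $g$ is drawn uniformly from $G$,
the cosets $X_i=gG_i$ have joint entropies
$h_\alpha=\log(|G|/|G_\alpha|)$. Chan and Yeung \cite{ChanYeung} proved
that, up to scaling and taking limits, all entropy vectors arise in
this way.

\subsection{The Ingleton Inequality}

Take $n=4$, and abbreviate $G_{\{1,2\}}$ to $G_{12}$, and so on. The
inequality that Ingleton \cite{Ingleton} found for ranks of subspaces
translates into
\begin{equation}\label{eq:ing}
|G_1||G_2||G_{34}||G_{123}||G_{124}|\geq
|G_{12}||G_{13}||G_{14}||G_{23}||G_{24}|.
\end{equation}
It is unchanged by either of the swaps $1\leftrightarrow2$ and
$3\leftrightarrow4$. We say that $G$ \emph{violates Ingleton} if
\eqref{eq:ing} fails for some four of its subgroups. No abelian group
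does so \cite{Chan}.

\subsection{Discussion}

The first small violations were found by Mao and Hassibi \cite{MH}. We
state their result together with its extension from primes to prime
powers by Mao, Thill and Hassibi \cite{MTH}.

\begin{theorem}\label{thm:main}
(a) A group of order at most $120$ violates Ingleton if and only if it
is isomorphic to $S_5$.
(b) For every prime power $q\geq5$, the group $PGL(2,q)$ violates
Ingleton.
\end{theorem}

In \cite{MH}, part (a) comes from running through a library of small
groups in GAP and testing quadruples of subgroups, and part (b) from a
group presentation followed by matrix calculations. Part (b) has since
become transparent, because \cite{MTH} recognizes the four subgroups as
stabilizers of sets of points on the projective line. Further
violations, including one in $A_4\times A_4$, were found by Boston and
Nan \cite{BN}. Craven \cite{Craven} proved several general reductions,
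ruled out metacyclic groups, and carried the computer search up to
order $1023$. As far as we know, however, every existing proof of
part (a) depends on a machine enumeration.

Our contribution is a short proof of (a) that uses neither a computer
nor a list of groups. It rests on a corrected form of \eqref{eq:ing}
that holds for all subgroups (Lemma~\ref{lem:count}). The closest
argument we know of is Nieuwboer and Pathirana's proof of the
Zhang--Yeung inequality for groups \cite{NP}, which also counts the
elements of various sets that lie in $G_3G_4$. We borrow Craven's
reduction modulo a normal subgroup and, for (b), the stabilizers of
\cite{MTH}. Both come with full proofs below.

Section~\ref{sec:cond} derives four conditions that force
\eqref{eq:ing}. Section~\ref{sec:small} shows that they leave only
$S_5$, and Section~\ref{sec:pgl} constructs the violations.

\section{Notation}

All groups are finite, and we use the following symbols.

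\medskip
\begin{tabular}{lcl}
$[G:H]$ &:& the index $|G|/|H|$ of a subgroup $H$.\\
$HK$ &:& the set $\{hk:h\in H,\ k\in K\}$, which need not be a subgroup.\\
$S_n$, $A_n$, $\z_n$ &:& the symmetric, alternating and cyclic groups.\\
$GL(2,q)$ &:& the invertible $2\times2$ matrices over the field $\f_q$.\\
$PGL(2,q)$ &:& the quotient of $GL(2,q)$ by the scalar matrices.
\end{tabular}
\medskip

For subgroups $H$ and $K$, each element of $HK$ can be written as $hk$
in exactly $|H\cap K|$ ways, which gives the \emph{product formula}
$|HK|=|H||K|/|H\cap K|$. The other facts we quote, such as Sylow's
theorems, are textbook material \cite{DF} and are stated where they are
used.

\section{A Counting Lemma and Some Negative Conditions}
\label{sec:cond}

Fix four subgroups $G_1,\dots,G_4$ of $G$. Let
\[
T=G_3G_4,\qquad \delta_\alpha=\frac{|G_\alpha\cap T|}{|G_\alpha|},
\]
so that $\delta_\alpha$ is the fraction of $G_\alpha$ that lies in $T$.
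As $T$ contains the identity, $1/|G_\alpha|\leq\delta_\alpha\leq1$.

\begin{lemma}\label{lem:count}
Any four subgroups satisfy
\begin{equation}\label{eq:corrected}
|G_1\cap T||G_2\cap T||G_{34}||G_{123}||G_{124}|\geq
|G_{12}\cap T||G_{13}||G_{14}||G_{23}||G_{24}|.
\end{equation}
In particular, if \eqref{eq:ing} fails, then
$\delta_{12}<\delta_1\delta_2$.
\end{lemma}

\begin{IEEEproof}
For a subgroup $H$, let $k(H)$ be the number of left cosets of $H$ that
meet both $G_3$ and $G_4$. We count the pairs
$(u,v)\in G_3\times G_4$ with $uH=vH$ in two ways. Each of the $k(H)$
cosets accounts for $|H\cap G_3||H\cap G_4|$ pairs, and each element of
$H\cap T$ equals $u^{-1}v$ for $|G_{34}|$ pairs. Hence
\begin{equation}\label{eq:k}
k(H)=\frac{|H\cap T||G_{34}|}{|H\cap G_3||H\cap G_4|}.
\end{equation}
A coset $gG_{12}=gG_1\cap gG_2$ is determined by $gG_1$ and $gG_2$, and
if it meets both $G_3$ and $G_4$, then so do they. Therefore
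$k(G_{12})\leq k(G_1)k(G_2)$, and substituting \eqref{eq:k} gives
\eqref{eq:corrected}. The left and right sides of \eqref{eq:corrected}
are those of \eqref{eq:ing} multiplied by $\delta_1\delta_2$ and
$\delta_{12}$ respectively, which proves the last claim.
\end{IEEEproof}

Following \cite{MH}, we call a hypothesis that implies \eqref{eq:ing} a
\emph{negative condition}. We need four of them.

\begin{condition}\label{cond:T}
$G_{12}\subseteq G_3G_4$.
\end{condition}

\begin{IEEEproof}
Here $\delta_{12}=1\geq\delta_1\delta_2$, so Lemma~\ref{lem:count}
applies.
\end{IEEEproof}

The next two conditions involve only indices. For $i=1,2$ define
\[
a_i=[G_i:G_{12}],\qquad
m_i=\max\big\{[G_{i3}:G_{123}],\,[G_{i4}:G_{124}]\big\},\qquad
r_i=\frac{a_i}{m_i}-1.
\]
Both $a_i$ and $m_i$ divide $|G_i|$. Since $G_{ij}G_{12}\subseteq G_i$
for $j=3,4$, the product formula gives $m_i\leq a_i$.

\begin{condition}\label{cond:square}
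$a_i\geq m_i^2$ for $i=1$ or $i=2$.
\end{condition}

\begin{IEEEproof}
Say $i=1$. Then $a_1\geq[G_{13}:G_{123}][G_{14}:G_{124}]$, that is,
\[
|G_1||G_{123}||G_{124}|\geq|G_{12}||G_{13}||G_{14}|.
\]
Multiplying by
$|G_2||G_{34}|\geq|G_{23}G_{24}||G_{234}|=|G_{23}||G_{24}|$ gives
\eqref{eq:ing}.
\end{IEEEproof}

\begin{condition}\label{cond:r}
$|G_{12}|\,r_1r_2\leq1$.
\end{condition}

\begin{IEEEproof}
Suppose that \eqref{eq:ing} fails. Put $F=G_{12}\setminus T$ and
$\varepsilon=|F|/|G_{12}|=1-\delta_{12}$. By Condition~\ref{cond:T},
$\varepsilon>0$.

Let $i\in\{1,2\}$. Because $G_3T=T=TG_4$, the sets $G_{i3}F$ and
$FG_{i4}$ lie in $G_i\setminus T$. A right coset of $G_{i3}$ contains
at most $|G_{123}|$ elements of $G_{12}$, so
$|G_{i3}F|\geq[G_{i3}:G_{123}]\,|F|$. Likewise
$|FG_{i4}|\geq[G_{i4}:G_{124}]\,|F|$. Thus
$|G_i\setminus T|\geq m_i|F|$, or equivalently
$\delta_i\leq1-\lambda_i\varepsilon$, where $\lambda_i=m_i/a_i$. Now
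Lemma~\ref{lem:count} gives
\[
1-\varepsilon<(1-\lambda_1\varepsilon)(1-\lambda_2\varepsilon).
\]
Expanding and dividing by $\varepsilon$, we get
$\lambda_1+\lambda_2-1<\lambda_1\lambda_2\varepsilon$, which is the
same as $(1-\lambda_1)(1-\lambda_2)>\lambda_1\lambda_2\delta_{12}$.
Hence $r_1r_2>\delta_{12}\geq1/|G_{12}|$.
\end{IEEEproof}

\begin{condition}\label{cond:normal}
$G_1$ or $G_2$ contains a normal subgroup $N$ of $G$ such that $G/N$
does not violate Ingleton.
\end{condition}

\begin{IEEEproof}
Say $N\leq G_1$. By the product formula, \eqref{eq:ing} is equivalent
to
\begin{equation}\label{eq:products}
|G_2G_1||G_3G_1||G_4G_1|\geq|G_{23}G_1||G_{24}G_1||G_3G_4|.
\end{equation}
The four subgroups $G_jN$ satisfy \eqref{eq:ing}, since their images in
$G/N$ do and each side is multiplied by $|N|^5$. So they satisfy
\eqref{eq:products}. Shrinking each $G_jN$ back to $G_j$ leaves the
three sets on the left of \eqref{eq:products} unchanged, as $NG_1=G_1$,
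and cannot enlarge those on the right.
\end{IEEEproof}

\begin{remark}
Condition~\ref{cond:normal} is a special case of Craven's reduction
\cite[Theorem~1.3]{Craven}. Condition~\ref{cond:T} extends both the
condition $G_{12}=1$ of \cite{MH}, credited there to Aschbacher, and
the condition $G_{12}=G_{123}G_{124}$ of \cite{Craven}.
\end{remark}

\section{The Smallest Violation}
\label{sec:small}

Suppose that some group of order at most $120$ violates Ingleton. Let
$G$ be any violating group of least order, and let $G_1,\dots,G_4$ be
subgroups for which \eqref{eq:ing} fails. We show that $G\cong S_5$.
Since $|S_5|=120$, this proves the ``only if'' half of
Theorem~\ref{thm:main}(a).

None of the four conditions can hold. In particular, by
Condition~\ref{cond:normal} and minimality,
\begin{equation}\label{eq:corefree}
\text{neither $G_1$ nor $G_2$ contains a nontrivial normal subgroup of $G$.}
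\end{equation}

\subsection{A Large Subgroup Forces $S_5$}

Assume that $|G_i|\geq16$ for $i=1$ or $i=2$, and let $d=[G:G_i]$. By
\eqref{eq:corefree}, the action on the cosets of $G_i$ embeds $G$ in
$S_d$. So $|G_i|$ divides $(d-1)!$, while $d\,|G_i|\leq120$. This
leaves
\[
(d,|G_i|)=(5,24),\quad(6,20)\quad\text{or}\quad(7,16).
\]
In the first case $G=S_5$. In the second, $G$ has index $6$ in $S_6$.
The only normal subgroups of $S_6$ are $1$, $A_6$ and $S_6$, so $S_6$
acts faithfully on the six cosets of $G$. As $G$ fixes one of them and
has order $120$, again $G\cong S_5$. In the third case $G$ contains a
$7$-cycle and a Sylow $2$-subgroup of $S_7$, hence also a
transposition. A $7$-cycle and a transposition generate $S_7$, so this
case is impossible.

It remains to derive a contradiction when $|G_1|,|G_2|\leq15$.

\subsection{Small Subgroups Leave One Configuration}

Condition~\ref{cond:T} gives $G_{12}\neq1$, Condition~\ref{cond:r}
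gives $m_i\neq a_i$, and Condition~\ref{cond:square} gives
$a_i<m_i^2$. So for $i=1,2$, the numbers $m_i$ and $a_i$ are proper
divisors of $|G_i|$ with
\[
m_i<a_i<m_i^2.
\]
Among the integers up to $15$, only $6$, $12$ and $15$ have such a pair
of divisors. If $|G_i|=15$, then $a_i=5$ and $m_i=3$. But a group of
order $15$ is cyclic, so $G_{12}$ is its only subgroup of order $3$,
and no index $[G_{ij}:G_{12j}]$ can equal $3$. The other possibilities
are
\[
\begin{array}{c|ccc|c}
|G_{12}| & |G_i| & a_i & m_i & r_i\\ \hline
4 & 12 & 3 & 2 & 1/2\\
3 & 12 & 4 & 3 & 1/3\\
2 & 6  & 3 & 2 & 1/2\\
2 & 12 & 6 & 4 & 1/2\\
2 & 12 & 6 & 3 & 1
\end{array}
\]
The rows for $i=1$ and $i=2$ have the same $|G_{12}|$, and
$|G_{12}|\,r_1r_2>1$ by Condition~\ref{cond:r}. This is possible only
if both are the last row. Hence
\[
|G_1|=|G_2|=12,\qquad|G_{12}|=2,\qquad m_1=m_2=3.
\]

\subsection{The Last Configuration}

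By Condition~\ref{cond:T}, $G_{12}$ lies in neither $G_3$ nor $G_4$, so
$G_{123}=G_{124}=1$. Thus $G_{13},G_{14},G_{23},G_{24}$ have order at
most $3$, and the failure of \eqref{eq:ing} reads
\[
72\,|G_{34}|<|G_{13}||G_{14}||G_{23}||G_{24}|.
\]
This forces $G_{34}=1$ and all four orders on the right to be $3$. In
particular $G_{13}\neq G_{14}$. The only group of order $12$ with more
than one subgroup of order $3$ is $A_4$, so $G_1\cong A_4$.

For $j=3,4$, the order of $G_j$ is a multiple of $3$ and is at least
$|G_{1j}G_{2j}|=9$. Since $|G_3||G_4|=|T|\leq|G|<12^2$, one of these
two orders equals $9$. So $|G|$ is a multiple of $36$ between $81$ and
$120$, that is, $|G|=108$.

Let $N$ be the kernel of the action of $G$ on the four cosets of a
Sylow $3$-subgroup. It is a $3$-group whose index divides
$\gcd(108,4!)=12$. As $A_4$ has no nontrivial normal $3$-subgroup,
$N\cap G_1=1$. Therefore $|N|=9$ and $G=NG_1$. The centralizer of $N$
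in $G_1$ is normalized by both $N$ and $G_1$, so it is trivial by
\eqref{eq:corefree}. Hence $A_4$ embeds in the automorphism group of
$N$. Since $N$ is $\z_9$ or $\z_3\times\z_3$, that group is $\z_6$,
which is too small, or $GL(2,3)$. The three involutions of $A_4$ lie in
its commutator subgroup, so their images in $GL(2,3)$ would have
determinant $1$. But an involution in $GL(2,3)$ is diagonalizable with
eigenvalues $\pm1$, so the only one of determinant $1$ is $-I$. This
contradiction shows that $G\cong S_5$.

\begin{remark}
The bound on $|G|$ is needed in this last step, since the same
configuration does occur in larger groups; see \cite{Craven} for an
explicit example.
\end{remark}

\section{The Violation in $PGL(2,q)$}
\label{sec:pgl}

We now prove Theorem~\ref{thm:main}(b). The idea of this section
belongs to \cite{MTH}. We simply take the stabilizer description as the
definition of the subgroups, so that no matrices have to be multiplied.

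The group $G=PGL(2,q)$ acts on the $q+1$ one-dimensional subspaces of
$\f_q^2$, which we call points. Every ordered triple of distinct points
has the form $(\langle u\rangle,\langle v\rangle,\langle u+v\rangle)$
for a basis $u,v$ that is unique up to a common scalar. So exactly one
element of $G$ carries a given such triple to another. It follows that
$|G|=(q+1)q(q-1)$, and that the subgroups fixing one, two and three
given points have orders $q(q-1)$, $q-1$ and $1$.

Choose distinct points $x,y,z$, and let $G_1,G_2,G_3,G_4$ be the
setwise stabilizers of
\[
\{x,y,z\},\qquad\{x\},\qquad\{x,y\},\qquad\{x,z\},
\]
respectively. Then $|G_2|=q(q-1)$, and $G_1$ is the symmetric group on
$\{x,y,z\}$, of order $6$. The groups $G_{12}$, $G_{13}$ and $G_{14}$
are the stabilizers in $G_1$ of $x$, $z$ and $y$, so each has order
$2$. The groups $G_{23}$ and $G_{24}$ are the pointwise stabilizers in
$G$ of two points, so each has order $q-1$. Finally, $G_{34}$,
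$G_{123}$ and $G_{124}$ fix all three points and are trivial. Thus
\eqref{eq:ing} becomes
\[
6q(q-1)\geq8(q-1)^2,
\]
which is false for every $q\geq5$. This proves (b).

In particular $PGL(2,5)$ is a violating group of order $120$. By
Section~\ref{sec:small} it is isomorphic to $S_5$. This gives the
``if'' half of (a) and completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
In this family $|G_{12}|\,r_1r_2=q/2-1$ for $q\geq3$. So
Condition~\ref{cond:r} ceases to apply at exactly the value of $q$
where the violations begin.
\end{remark}

\section{Conclusion}

A violation of the Ingleton inequality requires the density of $G_3G_4$
in $G_{12}$ to be smaller than the product of its densities in $G_1$
and $G_2$. This fact, obtained by counting cosets, replaces the
computer search in the proof that $S_5$ is the unique smallest
violating group. We have not rederived the list of all violating
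quadruples inside $S_5$, which the search in \cite{MH} also produced.
Since Lemma~\ref{lem:count} holds in every finite group, it may be of
use for the questions, left open in \cite{Craven}, of whether a
nilpotent group or a group of odd order can violate Ingleton.

\end{document}
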